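\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\me}[3]{\langle #1|#2|#3\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dg}{\dagger}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{The least quantum discord compatible with a given accord}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The accord of a bipartite state measures how well one party can match the other's measurement outcome in the least favorable basis. Szasz, who introduced it, conjectured on numerical evidence that it bounds the discord of two qubits from below. In this work I find the exact minimum of the two qubit discord, optimized over all generalized measurements, at fixed accord and fixed reduced state of the measured qubit. This proves the conjecture in a stronger form. For two $d$-dimensional systems I show that the discord is at least a universal constant times the fourth power of the accord, up to a logarithm of the dimension. The fourth power is optimal for every $d\geq3$ not divisible by four, whereas if $d$ is a power of two the optimal power is the second.
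\end{abstract}

\maketitle

\section{Introduction}

Consider a Bell pair that has lost part of its phase coherence,
\begin{equation}
\rho=\tfrac12\big(\ket{00}\bra{00}+\ket{11}\bra{11}\big)+\tfrac a2\big(\ket{00}\bra{11}+\ket{11}\bra{00}\big),\qquad 0\leq a\leq1.\label{eq:example}
\end{equation}
Whichever spin component Bob measures, Alice has a measurement that agrees with his with probability at least $(1+a)/2$. If Bob's system were classical, he could erase all agreement by measuring in a complementary basis. Agreement that he cannot erase therefore indicates quantum correlations.

Szasz \cite{Szasz} made this into a measure, the accord $\A$, which equals $a$ for the state \eqref{eq:example}. He evaluated it for all pure states and all two qubit states. He also compared it with the quantum discord $D$ \cite{OZ,HV,Modi}, the mutual information that is necessarily lost when one subsystem is measured. From randomly sampled two qubit states he conjectured that
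\begin{equation}
D\geq J(\A),\qquad J(r)=\tfrac12\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big].\label{eq:conj}
\end{equation}
(All entropies here use natural logarithms.) Such a bound is useful because any trial measurement bounds the discord from above, while a lower bound must control all measurements at once.

Shajilal \emph{et al.} \cite{Shajilal} later defined an entropic version of the accord, proved for two qubits that it vanishes when the discord does, and compared the two numerically. The closest quantitative results come from work on the complementary quantum correlations conjecture \cite{SBH}, which Wang, Wang, and Chen proved for two qubits \cite{WWC1} and disproved in higher dimensions \cite{WWC2}. In particular, an argument of Zhang and Qian \cite{ZQ} implies \eqref{eq:conj} if the discord is restricted to projective measurements. It does not cover general positive operator valued measures (POVMs), which can give a strictly smaller discord even for two qubits \cite{Galve}, and it requires the measured system to be a qubit.

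In this paper I remove both restrictions. For two qubits I replace \eqref{eq:conj} by a stronger bound that is optimal for every reduced state of the measured qubit. In dimension $d$ I prove that the accord still bounds the discord, and I show that the best power law depends on the arithmetic of $d$.

Section \ref{sec:defs} gives the definitions and results, and section \ref{sec:single} proves an inequality for a single measurement outcome. I apply it to two qubits in section \ref{sec:qubits} and to higher dimensions in section \ref{sec:higher}. Section \ref{sec:compare} compares the results with earlier bounds, and section \ref{sec:discussion} discusses what remains open.

\section{The problem\label{sec:defs}}

\subsection{Accord and discord}

Alice and Bob share a state $\rho$ on $\mathcal H_A\otimes\mathcal H_B$, where both spaces have dimension $d\geq2$. Their reduced states are $\rho_A$ and $\beta$. An operator on one subsystem is identified with its tensor product with the identity on the other. For $u,v\in\mathcal H_B$ and an operator $X$ on the joint space, $\me uXv$ is an operator on $\mathcal H_A$, and $Xv$ is the map $\psi\mapsto X(\psi\otimes v)$. The Hilbert-Schmidt norm is $\|\cdot\|$.

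Given orthonormal bases $\{w_n\}$ for Alice and $\{x_n\}$ for Bob, agreement is the projector $\Pi=\sum_n\ket{w_n}\bra{w_n}\otimes\ket{x_n}\bra{x_n}$. The optimized coincidence probability and the accord are \cite{Szasz}
\begin{equation}
P=\min_{\{x_n\}}\max_{\{w_n\}}\Tr(\rho\,\Pi),\qquad \A=\frac{d}{d-1}\Big(P-\frac1d\Big)\in[0,1].
\end{equation}
Since $\sum_n\me{w_n}{\rho_A}{w_n}=1$, every basis for Bob gives
\begin{equation}
\A\leq2\sum_n\big\|\me{x_n}{\rho}{x_n}-\rho_A/d\big\|.\label{eq:basic}
\end{equation}

A rank one POVM $M$ is a finite list of nonzero vectors $m_k\in\mathcal H_B$ with $\sum_km_km_k^\dg=1$. I will often use the resulting identity $\sum_k\|Xm_k\|^2=\|X\|^2$. Outcome $k$ has probability $p_k=\me{m_k}{\beta}{m_k}$ and leaves Alice in the state $\tau_k=\me{m_k}{\rho}{m_k}/p_k$. With $S$ the von Neumann entropy, the discord is
\begin{equation}
D=\inf_MD_M,\qquad D_M=S(\beta)-S(\rho)+\sum_kp_kS(\tau_k).
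\end{equation}
POVMs of higher rank do no better, by concavity of $S$. Any lower bound on $D$ also holds for the projective discord.

For fixed $M$, both $D_M$ and $P$ are continuous in $\rho$. In proving lower bounds I therefore fix $M$ and assume that $\rho$ is positive definite.

\subsection{Statement of results}

Let $H_d=\sum_{j=1}^d1/j\leq1+\ln d$, and let $\kappa(p,q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}$.

\begin{enumerate}
\item \emph{Two qubits.} If $\beta$ has a Bloch vector of length $y$, then $y^2+\A^2\leq1$ and
\begin{equation}
D\geq J\big(\sqrt{y^2+\A^2}\,\big)-J(y).\label{eq:main}
\end{equation}
Equality is attained for every pair $y,\A\geq0$ with $y^2+\A^2\leq1$.

\item \emph{Large accord.} Every state with $P\geq H_d/d$ satisfies
\begin{equation}
D\geq\kappa(P,H_d/d).\label{eq:large}
\end{equation}
For each value of the accord there is a state with $D\leq\kappa(P,1/d)\leq(d-1)\A^2$.

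\item \emph{Every dimension.} Every state with $\A>0$ satisfies
\begin{equation}
D\geq\frac{10^{-8}\,\A^4}{\big[\ln\min(d,4/\A)\big]^2}.\label{eq:quartic}
\end{equation}

\item \emph{Dimensions not divisible by four.} If $d\geq3$ and $4\nmid d$, there are states with arbitrarily small positive accord and $D\leq C_d\A^4$, where $C_d$ depends only on $d$.

\item \emph{Powers of two.} If $d$ is a power of two, every state satisfies
\begin{equation}
D\geq\frac{10^{-6}\,\A^2}{d^6(\ln d)^3}.\label{eq:quadratic}
\end{equation}
\end{enumerate}
Thus the smallest exponent $\gamma$ for which $D\geq c_d\A^\gamma$ holds with some $c_d>0$ is $2$ when $d=2,4,8,16,\dots$ and is $4$ when $d=3,5,6,7,9,10,11,13,\dots$. I have not optimized the constants in \eqref{eq:quartic} and \eqref{eq:quadratic}.

\section{A single measurement outcome\label{sec:single}}

For a nonzero $v\in\mathcal H_B$, put $p=\me v\beta v$ and $\tau=\me v\rho v/p$, and define
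\begin{equation}
t_\rho(v)=\Tr\big[\me{v}{\rho\ln\rho}{v}-\me v\rho v\ln\tau\big].
\end{equation}
Then $t_\rho(cv)=|c|^2t_\rho(v)$, and
\begin{equation}
D_M=S(\beta)+\sum_kt_\rho(m_k)=\sum_k\big[t_\rho(m_k)-\me{m_k}{\beta\ln\beta}{m_k}\big].\label{eq:split}
\end{equation}
Each term of the last sum is nonnegative. More precisely,
\begin{equation}
t_\rho(v)-\me{v}{\beta\ln\beta}{v}\geq\int_0^\infty\frac{s\,ds}{1+s}\,\big\|(\rho-\tau\beta)(\beta+s)^{-1}v\big\|^2.\label{eq:single}
\end{equation}
The proof adapts the resolvent method for monotonicity of relative entropy \cite{Petz,CV} to one outcome.

\medskip\noindent{\bf Proof:} Write $\tau=\sum_i\lambda_i\ket i\bra i$ and $G_i=\rho+s\lambda_i$. By definition,
\[
t_\rho(v)=\sum_i\lambda_i\me{i,v}{(\rho/\lambda_i)\ln(\rho/\lambda_i)}{i,v}.
\]
Apply $x\ln x=\int_0^\infty\big[\frac{x}{1+s}-1+\frac{s}{x+s}\big]ds$ to $\rho/\lambda_i$ and to $\beta$. The first two terms of the integrand cancel in the difference, leaving
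\begin{equation}
t_\rho(v)-\me{v}{\beta\ln\beta}{v}=\int_0^\infty s\,ds\Big[\sum_i\lambda_i^2\me{i,v}{G_i^{-1}}{i,v}-\me{v}{(\beta+s)^{-1}}{v}\Big].\label{eq:resolvent}
\end{equation}
Now set $u=(\beta+s)^{-1}v$ and
\[
\ket{\xi_i}=G_i\ket{i,u}-\lambda_i\ket{i,v}=(\rho-\lambda_i\beta)\ket{i,u}.
\]
Both $\sum_i\me{i,u}{G_i}{i,u}$ and $\sum_i\lambda_i\langle u|v\rangle$ equal $\me{v}{(\beta+s)^{-1}}{v}$. Expanding $\sum_i\me{\xi_i}{G_i^{-1}}{\xi_i}$ therefore gives exactly the bracket in \eqref{eq:resolvent}. The result follows from $G_i\leq1+s$ and $\sum_i\langle\xi_i|\xi_i\rangle=\|(\rho-\tau\beta)u\|^2$. \done

\section{Two qubit states\label{sec:qubits}}

Let $\mathbf y$ be Bob's Bloch vector, and let $T$ be the matrix with entries $\Tr[\rho\,(\sigma_i\otimes\sigma_j)]$. Szasz proved that $\A$ is the smallest singular value of $T$ \cite{Szasz}. Recall also that a qubit with Bloch length $r$ has entropy $\ln2-J(r)$.

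\subsection{Intuitive picture}

Fix one outcome $v$. A unitary that acts on Alice's qubit only when Bob's is orthogonal to $v$ cannot affect that outcome. (Such controlled unitaries are called twistings in quantum cryptography \cite{HHHO}.) It can, however, turn a correlation along a transverse axis into a polarization of Bob's qubit. The accord guarantees a correlation of at least $\A$ along every axis, so Bob's Bloch vector can be lengthened to $\sqrt{y^2+\A^2}$ before \eqref{eq:single} is applied. Each outcome gets its own unitary, which is why the outcomes need not be orthogonal.

\subsection{Proof}

Put $r=\sqrt{y^2+\A^2}$.

\medskip\noindent{\bf Step 1:} $r\leq1$ and $D_M\geq J(r)-J(y)$.

\smallskip
Let $v$ be a unit vector with Bloch vector $\mathbf n$. Choose a right-handed orthonormal frame $(\mathbf e_1,\mathbf e_2,\mathbf n)$ with $\mathbf e_2\cdot\mathbf y=0$. Choose $v_\perp$ so that the spin components along this frame are the standard Pauli matrices in the basis $(v,v_\perp)$. With $K_j=\Tr_B[\rho\,(1\otimes\mathbf e_j\cdot\bm\sigma)]$,
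\begin{equation}
2\me{v}{\rho}{v_\perp}=K_1-iK_2,\qquad \Tr K_1=\mathbf e_1\cdot\mathbf y\equiv y_1,\qquad K_2=\tfrac12(T\mathbf e_2)\cdot\bm\sigma.
\end{equation}
Let $Y$ be Alice's Pauli operator along $T\mathbf e_2$, or along any axis if that vector vanishes. Then $\Tr(K_2Y)=|T\mathbf e_2|\geq\A$. Define
\begin{equation}
U=1\otimes\ket v\bra v+e^{-i\theta Y}\otimes\ket{v_\perp}\bra{v_\perp},\qquad\rho'=U\rho U^\dg,\qquad\beta'=\Tr_A\rho'.
\end{equation}
Since $U$ is the identity on $\mathcal H_A\otimes v$, we have $t_{\rho'}(v)=t_\rho(v)$ and $\me{v}{\beta'}{v}=\me v\beta v$. The off-diagonal element is
\begin{equation}
2\me{v}{\beta'}{v_\perp}=\Tr\big[(K_1-iK_2)(\cos\theta+iY\sin\theta)\big],
\end{equation}
whose real part is $y_1\cos\theta+|T\mathbf e_2|\sin\theta$. Its modulus is $|y_1|$ at $\theta=0$ and is at least $(y_1^2+\A^2)^{1/2}$ for some $\theta$. By continuity, choose $\theta$ to make it exactly $(y_1^2+\A^2)^{1/2}$.

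The Bloch vector $\mathbf y'$ of $\beta'$ now has length $r$, so $r\leq1$. It also satisfies $\mathbf n\cdot\mathbf y'=\mathbf n\cdot\mathbf y$. The spectral decomposition gives
\[
\beta'\ln\beta'=\tfrac12[J(r)-\ln2]+g(r)\,\mathbf y'\cdot\bm\sigma,
\]
where $g(r)$ depends only on $r$. Applying \eqref{eq:single} to $\rho'$ and dropping the integral,
\begin{equation}
t_\rho(v)\geq\tfrac12[J(r)-\ln2]+g(r)\,\mathbf n\cdot\mathbf y.\label{eq:affine}
\end{equation}
Let $\mathbf n_k$ be the Bloch vector of $m_k/|m_k|$. Completeness of the POVM says that $\sum_k|m_k|^2=2$ and $\sum_k|m_k|^2\mathbf n_k=0$. The last term in \eqref{eq:affine} therefore cancels in the sum \eqref{eq:split}, and $D_M\geq S(\beta)+J(r)-\ln2=J(r)-J(y)$.

\hfill$\blacksquare$ (Step 1)

\medskip\noindent{\bf Step 2:} The bound is attained.

\smallskip
For $y,a\geq0$ with $y^2+a^2\leq1$, add $\frac y2(\ket{00}\bra{00}-\ket{11}\bra{11})$ to the state \eqref{eq:example}. The result has Bloch length $y$ and $T=\mathrm{diag}(a,-a,1)$, so its accord is $a$. Its eigenvalues are $(1\pm r)/2,0,0$. A measurement in the standard basis leaves Alice's state pure, so $D\leq S(\beta)-S(\rho)=J(r)-J(y)$.

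\hfill$\blacksquare$ (Step 2)

\medskip
The series $J(r)=\sum_{k\geq1}r^{2k}/[2k(2k-1)]$ shows that $J(r)-J(y)\geq J(\A)$, strictly unless $y\A=0$. Hence \eqref{eq:main} implies the conjecture \eqref{eq:conj}.

\section{Higher dimensions\label{sec:higher}}

\subsection{Large accord}

Result 2 follows from the known strategy of comparing $\rho$ with a separable state rebuilt from Bob's outcome \cite{SW,SBT}. I use Lieb's inequality for positive definite matrices \cite{Lieb},
\begin{equation}
\Tr e^{\ln X-\ln Y+\ln Z}\leq\int_0^\infty\Tr\big[X(Y+s)^{-1}Z(Y+s)^{-1}\big]ds.\label{eq:lieb}
\end{equation}
Here and below, let
\begin{equation}
N_0=\sum_k\tau_k\otimes m_km_k^\dg.
\end{equation}

\noindent{\bf Proof:} The operator Jensen inequality for the logarithm \cite{HP} gives $\sum_k\ln\tau_k\otimes m_km_k^\dg\leq\ln N_0$. Hence $D_M\geq\Tr\rho(\ln\rho-\ln\beta-\ln N_0)$. For $\lambda\geq0$, the Gibbs variational principle and \eqref{eq:lieb} with $Y=\beta^{-1}$ yield
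\begin{equation}
D_M\geq\lambda\Tr(\rho\Pi)-\ln\Tr e^{\lambda\Pi+\ln\beta+\ln N_0}\geq\lambda\Tr(\rho\Pi)-\ln\Tr(e^{\lambda\Pi}\omega),
\end{equation}
where
\[
\omega=\sum_k\tau_k\otimes\omega_k,\qquad\omega_k=\int_0^\infty(\beta^{-1}+s)^{-1}m_km_k^\dg(\beta^{-1}+s)^{-1}ds.
\]
Each $\omega_k$ is positive with trace $p_k$, so $\omega$ is a state.

Whatever Alice's basis, $\Tr(\omega\Pi)\leq\sum_k\max_n\me{x_n}{\omega_k}{x_n}$. In a Haar random basis the outcome probabilities of a pure state are uniform on the simplex, and the largest has mean $H_d/d$. By convexity of the maximum, Bob has a basis in which $\Tr(\omega\Pi)\leq H_d/d$ for every choice by Alice. Taking her best choice for $\rho$ gives
\[
D_M\geq\lambda P-\ln\big[1+(e^\lambda-1)H_d/d\big].
\]
Optimizing over $\lambda\geq0$ proves \eqref{eq:large}.

For the upper bound, let $\ket\Phi=d^{-1/2}\sum_j\ket{jj}$ and take
\begin{equation}
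\rho=a\ket\Phi\bra\Phi+\frac{1-a}{d}\sum_j\ket{jj}\bra{jj}.
\end{equation}
If Alice uses the complex conjugate of Bob's basis, the first term contributes $a$ to the agreement probability. The second contributes $\frac{1-a}{d}\sum_{j,n}|\langle j|x_n\rangle|^4\geq\frac{1-a}{d}$. If Bob uses the Fourier basis, she cannot exceed $a+\frac{1-a}d$. Thus $\A=a$. The nonzero spectrum of $\rho$ consists of $P$ and $d-1$ copies of $(1-P)/(d-1)$, so measuring in the standard basis gives $D\leq\ln d-S(\rho)=\kappa(P,1/d)$. Finally, $\kappa(p,q)\leq(p-q)^2/[q(1-q)]$ gives $\kappa(P,1/d)\leq(d-1)a^2$. \done

In particular, at fixed $\A>0$ the least possible discord is $\A\ln d+O(\ln\ln d)$ as $d\to\infty$.

\subsection{States with small discord}

The remaining bounds use the integral in \eqref{eq:single}. Fix any $\epsilon>0$ with $D_M\leq\epsilon^2$. Let $b_i$ be the eigenvalues of $\beta$, write $X_{ij}=\me iXj$ in its eigenbasis, and set $\theta_{ij}=|b_i-b_j|/\max(b_i,b_j)$. Then
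\begin{subequations}
\begin{align}
\textstyle\sum_{ij}\theta_{ij}^2\|\rho_{ij}\|^2&\leq(12\epsilon)^2,\label{eq:sa}\\
\textstyle\sum_k\|(\rho-\tau_k\beta)m_k\|^2&\leq(8\epsilon)^2,\label{eq:sb}\\
\|\rho-\beta N_0\|&\leq8\epsilon,\label{eq:sc}\\
\textstyle\sum_k\|\beta(N_0-\tau_k)m_k\|^2&\leq(2\epsilon)^2.\label{eq:sd}
\end{align}
\end{subequations}

\noindent{\bf Proof:} Sum \eqref{eq:single} over the outcomes. Since $\int_2^\infty s(1+s)^{-3}ds=5/18>1/4$, there is an $s\geq2$ with
\[
(1+s)^2\sum_k\|(\rho-\tau_k\beta)(\beta+s)^{-1}m_k\|^2\leq4\epsilon^2.
\]
Put $\tilde\rho=(\beta+s)\rho(\beta+s)^{-1}$ and $R_k=(\tilde\rho-\tau_k\beta)m_k$. Because $\beta+s\leq1+s$, we have $\sum_k\|R_k\|^2\leq4\epsilon^2$. Let $E=\sum_kR_km_k^\dg=\tilde\rho-\beta N_0$. Expanding the squares shows that
\[
\|E\|^2+\sum_k\|R_k-Em_k\|^2=\sum_k\|R_k\|^2.
\]
This gives $\|E\|\leq2\epsilon$. It also gives \eqref{eq:sd}, since $R_k-Em_k=\beta(N_0-\tau_k)m_k$.

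As $N_0$ is Hermitian, $\tilde\rho\beta-\beta\tilde\rho^\dg=E\beta-\beta E^\dg$. The $ij$ block of this equation is
\begin{equation}
(b_j-b_i)\,\frac{s^2-b_ib_j}{(b_i+s)(b_j+s)}\,\rho_{ij}=b_jE_{ij}-b_i(E_{ji})^\dg.
\end{equation}
The fraction is at least $(s-1)/(s+1)\geq1/3$. Hence $\theta_{ij}\|\rho_{ij}\|\leq3(\|E_{ij}\|+\|E_{ji}\|)$, which proves \eqref{eq:sa}.

Finally, $(\tilde\rho-\rho)_{ij}=\rho_{ij}(b_i-b_j)/(b_j+s)$ has norm at most $\theta_{ij}\|\rho_{ij}\|/2$. Thus $\|\tilde\rho-\rho\|\leq6\epsilon$, and the triangle inequality gives \eqref{eq:sb} and \eqref{eq:sc}. \done

I also need to replace a POVM by an orthonormal basis. Let $X$ be Hermitian on $\mathcal H_A\otimes\mathbb C^n$, let $\sum_km_km_k^\dg=1$ on $\mathbb C^n$, and let the $C_k$ be Hermitian on $\mathcal H_A$. Appendix \ref{app:round} shows that some orthonormal basis $\{z_j\}$ of $\mathbb C^n$ satisfies
\begin{equation}
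\sum_{j\neq l}\|\me{z_j}{X}{z_l}\|^2\leq2(H_n-1)\sum_k\|(X-C_k)m_k\|^2.\label{eq:round}
\end{equation}

\subsection{A fourth power bound in every dimension}

I prove result 3 by way of the geometric discord \cite{DVB,LF},
\[
D_G=\min_{\{z_j\}}\sum_{j\neq l}\|\me{z_j}{\rho}{z_l}\|^2,
\]
where the minimum is over orthonormal bases of $\mathcal H_B$.

\medskip\noindent{\bf Step 1:} $D_G\leq608\,\epsilon\ln d$.

\smallskip
Since $D_G\leq1$, we may assume that $\eta\equiv\sqrt{19\epsilon}\leq1$. The plan is to localize the $m_k$ in the spectrum of $\beta$ with a quadratic partition of unity, as in the IMS formula for Schr\"odinger operators \cite{CFKS}. For each integer $l$, let
\[
f_l(b)=\cos\Big[\frac\pi2\Big(\frac{\ln b}{\eta}-l\Big)\Big]\quad\text{if }\Big|\frac{\ln b}\eta-l\Big|\leq1,
\]
and let $f_l(b)=0$ otherwise. The sequence $f(b)=(f_l(b))_l$ is a unit vector with nonnegative entries. As a function of $\ln b$ it moves at speed $\pi/(2\eta)$. With $\ell=|\ln(b_i/b_j)|$ we have $\theta_{ij}=1-e^{-\ell}\geq(1-e^{-1})\min(1,\ell)$, so
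\begin{equation}
|f(b_i)-f(b_j)|\leq\min\Big(\sqrt2,\frac{\pi\ell}{2\eta}\Big)\leq\frac{5\theta_{ij}}{2\eta}.\label{eq:lip}
\end{equation}
The nonzero vectors $f_l(\beta)m_k$ form a finite POVM, and
\begin{equation}
(\rho-e^{l\eta}\tau_k)f_l(\beta)m_k=f_l(\beta)(\rho-\tau_k\beta)m_k+[\rho,f_l(\beta)]m_k+\tau_k(\beta-e^{l\eta})f_l(\beta)m_k.
\end{equation}
Sum the squared norm of each term on the right over $k$ and $l$. The first sum is at most $(8\epsilon)^2$ by \eqref{eq:sb}. The second equals $\sum_{ij}\|\rho_{ij}\|^2|f(b_i)-f(b_j)|^2$, which is at most $(30\epsilon/\eta)^2$ by \eqref{eq:sa} and \eqref{eq:lip}. The third is at most $(2\eta)^2\sum_ib_i^2\leq(2\eta)^2$, because $\|\tau_k\|\leq1$ and $|b-e^{l\eta}|\leq2\eta b$ wherever $f_l(b)\neq0$.

The corresponding sum for the left side is therefore at most $(38\epsilon/\eta+2\eta)^2=304\epsilon$. Applying \eqref{eq:round} with $X=\rho$ proves the claim.

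\hfill$\blacksquare$ (Step 1)

\medskip\noindent{\bf Step 2:} $\A\leq2\sqrt{D_G}$.

\smallskip
Take an optimal basis $\{z_j\}$ and independent uniform phases $\varphi_j$, and let $x_n=d^{-1/2}\sum_je^{i\varphi_j+2\pi inj/d}z_j$. Then
\[
\me{x_n}{\rho}{x_n}-\frac{\rho_A}{d}=\frac1d\sum_{j\neq l}e^{i(\varphi_l-\varphi_j)+2\pi in(l-j)/d}\me{z_j}{\rho}{z_l}.
\]
The phase factors for distinct ordered pairs are orthogonal random variables, so the mean squared norm is $D_G/d^2$. The right side of \eqref{eq:basic} thus has mean at most $2\sqrt{D_G}$.

\hfill$\blacksquare$ (Step 2)

\medskip\noindent{\bf Step 3:} Equation \eqref{eq:quartic}.

\smallskip
Since $16\cdot608^2<10^7$, the first two steps give $D\geq10^{-7}\A^4/(\ln d)^2$. It remains to replace $d$ by $4/\A$. If $\A<4(\ln d)/d$, then $\A<4/\sqrt d$ and hence $\ln d<2\ln(4/\A)$, which suffices. Otherwise $P-H_d/d\geq\A/2-(\ln d)/d\geq\A/4$. In that case \eqref{eq:large} and Pinsker's inequality $\kappa(p,q)\geq2(p-q)^2$ give the stronger bound $D\geq\A^2/8$.

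\hfill$\blacksquare$ (Step 3)

\subsection{Dimensions not divisible by four\label{sec:notfour}}

When the discord is small, Bob wants a basis with two properties. It should be unbiased to his nearly classical basis. It should also give uniform outcomes on $\beta$, since Alice can otherwise exploit the bias. These demands can conflict.

For $d\geq3$, define a traceless Hermitian matrix $\Gamma$ by
\begin{equation}
\me{x}{\Gamma}{x}=\operatorname{Im}\Big[\bar c_0c_1+\frac1d(\bar c_0+\bar c_1)c_2\Big],\qquad c_j=\langle j|x\rangle.
\end{equation}

\noindent{\bf Step 1:} If every vector of some orthonormal basis satisfies $|c_0|^2=|c_1|^2=|c_2|^2=1/d$ and $\me x\Gamma x=0$, then $4$ divides $d$.

\smallskip
Choose the phase of each vector so that $\sqrt d\,(c_0,c_1,c_2)=(1,e^{2i\phi},\zeta)$, with $-\pi/2<\phi\leq\pi/2$ and $|\zeta|=1$. The condition on $\Gamma$ factorizes as
\begin{equation}
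\cos\phi\,\Big[\sin\phi+\frac1d\operatorname{Im}(e^{-i\phi}\zeta)\Big]=0.\label{eq:factor}
\end{equation}
Say that $n_-$ vectors have $\phi=\pi/2$. The other $n_+$ have $|\sin\phi|\leq1/d$; denote sums over these by $\sum_+$.

By completeness, $\bar c_jc_l$ sums to zero over the basis whenever $j\neq l$. The real part of this relation for $\bar c_0c_1$ gives
\[
n_+-n_-=2\textstyle\sum_+\sin^2\phi\in[0,2/d].
\]
The left side is an integer, so it is zero. Hence $n_+=d/2$, and these vectors all have $\phi=0$. Equation \eqref{eq:factor} then forces them to have $\zeta=\pm1$. Summing $(\bar c_0+\bar c_1)c_2$ over the basis gives $\sum_+\zeta=0$. Thus $n_+$ is even, as in the familiar counting argument for real Hadamard matrices.

\hfill$\blacksquare$ (Step 1)

\medskip
Now let $4\nmid d$. On $\mathcal H_A$, choose a positive definite state $\alpha$ and traceless Hermitian operators $L_0,L_1,L_2$ such that $\alpha-1/d,L_0,L_1,L_2$ are linearly independent. This is possible because $d^2-1\geq4$. For small real $g$ and $h$,
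\begin{equation}
\rho_{g,h}=\alpha\otimes\frac{1+g\Gamma}{d}+h\sum_{j=0}^2L_j\otimes\ket j\bra j\label{eq:family}
\end{equation}
is a positive definite state.

\medskip\noindent{\bf Step 2:} $\A(\rho_{h,h})=ch$ for small $h>0$, with $c>0$ independent of $h$.

\smallskip
Direct substitution gives $\Tr(\rho_{h,h}\Pi)=1/d+h\sum_n\me{w_n}{Z_n}{w_n}$, where
\begin{equation}
Z_n=\frac{\me{x_n}{\Gamma}{x_n}}{d}\Big(\alpha-\frac1d\Big)+\sum_{j=0}^2\Big(|\langle j|x_n\rangle|^2-\frac1d\Big)L_j.
\end{equation}
Hence $\A=ch$ with $c\geq0$. The $Z_n$ are traceless and sum to zero.

Suppose that $c=0$, and fix an optimal basis for Bob, which exists by compactness. Then $\sum_n\me{w_n}{Z_n}{w_n}$ is nonpositive for every basis of Alice's and has Haar average zero, so it vanishes identically. Exchanging $w_n$ and $w_m$ shows that $Z_n-Z_m$ has equal expectation values in any two orthonormal vectors. Its eigenvalues are therefore all equal, and since it is traceless it vanishes. It follows that every $Z_n$ is zero. By linear independence, Bob's basis satisfies the hypothesis of step 1, a contradiction.

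\hfill$\blacksquare$ (Step 2)

\medskip\noindent{\bf Step 3:} $D(\rho_{h,h})=O(h^4)$.

\smallskip
Let $F(g,h)$ be $D_M(\rho_{g,h})$ for a measurement in the standard basis. It is nonnegative and real analytic near the origin. It vanishes at $h=0$, where the state is a product, and at $g=0$, where the state is block diagonal in the measured basis. Both axes thus consist of minima, so the gradient vanishes on them too. Every monomial in the Taylor series of $F$ is consequently divisible by $g^2h^2$.

\hfill$\blacksquare$ (Step 3)

\medskip\noindent Steps 2 and 3 prove result 4. They do so for the projective discord as well.

\subsection{Powers of two}

If $d$ is a power of two, Bob can meet both demands by combining basis vectors two at a time. The starting point, valid for any $d$ and proved in Appendix \ref{app:normal}, is that there are an orthonormal basis $\{z_j\}$ of $\mathcal H_B$ and states $\nu_j$ on $\mathcal H_A$ with
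\begin{equation}
\|\rho-\beta N\|\leq\delta\equiv90\,d\sqrt{\ln d}\;\epsilon,\qquad N=\sum_j\nu_j\otimes\ket{z_j}\bra{z_j}.\label{eq:normal}
\end{equation}
Since $\rho$ is Hermitian, $\|[\beta,N]\|\leq2\delta$. With $\beta_{jl}=\me{z_j}{\beta}{z_l}$, this reads
\begin{equation}
\sum_{jl}|\beta_{jl}|^2\|\nu_j-\nu_l\|^2\leq4\delta^2.\label{eq:comm}
\end{equation}

\noindent{\bf Step 1:} The basis can be ordered so that $\|\nu_i-\nu_l\|\leq d\,\|\nu_j-\nu_l\|$ whenever $j\leq i\leq l$.

\smallskip
Split the indices into two nonempty parts so as to maximize the least distance $\Delta$ between states in different parts. Every bipartition then has a crossing pair at distance at most $\Delta$. The graph of such pairs is thus connected, and all distances are at most $(d-1)\Delta$. List one part before the other, and order each part recursively. If $j$ and $l$ lie in different parts, the claim follows from $\|\nu_j-\nu_l\|\geq\Delta$. If they lie in the same part, so does $i$, and the claim follows by induction.

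\hfill$\blacksquare$ (Step 1)

\medskip
Bisect the ordered list repeatedly, down to single indices.

\medskip\noindent{\bf Step 2:} For each resulting interval $I$ of length $2^q$, the span of $\{z_j:j\in I\}$ has an orthonormal basis whose vectors $x$ all satisfy
\begin{equation}
\Big\|\me x\rho x-2^{-q}\sum_{j\in I}\me{z_j}{\rho}{z_j}\Big\|\leq3qd\delta.\label{eq:dyadic}
\end{equation}

The case $q=0$ is immediate. Suppose that the two halves $I_1$ and $I_2$ have such bases, and let $i$ be the last index of $I_1$. Pair the two bases arbitrarily. For each pair $u=\sum_{j\in I_1}u_jz_j$ and $v=\sum_{l\in I_2}v_lz_l$, adjust the phase of $v$ so that $\me u\beta v$ is purely imaginary. We have
\[
\me u\rho v-\me u\beta v\,\nu_i=\me{u}{\rho-\beta N}{v}+\sum_{j\in I_1,\,l\in I_2}\bar u_jv_l\,\beta_{jl}(\nu_l-\nu_i).
\]
By step 1, the Cauchy-Schwarz inequality, and \eqref{eq:comm}, the norm of this is at most $\delta+2d\delta\leq3d\delta$. The subtracted term on the left is anti-Hermitian, so the Hermitian part of $\me u\rho v$ has norm at most $3d\delta$.

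The vectors $x=(u\pm v)/\sqrt2$ form an orthonormal basis. For each of them, $\me x\rho x$ differs from $\frac12(\me u\rho u+\me v\rho v)$ by plus or minus that Hermitian part. This completes the induction.

\hfill$\blacksquare$ (Step 2)

\medskip
For the full interval, \eqref{eq:basic} and \eqref{eq:dyadic} give $\A\leq6d^2\delta\log_2d\leq780\,d^3(\ln d)^{3/2}\epsilon$. Squaring proves \eqref{eq:quadratic}.

\section{Comparison with other bounds\label{sec:compare}}

For a qubit, Zhang and Qian \cite{ZQ} show, in proving their theorem on one unbiased readout, that a projective measurement loses at least the information that the other party can obtain about a complementary measurement with equally likely outcomes. Taking the complementary axis perpendicular to $\mathbf y$ and using Fano's inequality gives the projective form of \eqref{eq:conj}. That special case should be credited to their argument.

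Equation \eqref{eq:main} covers all POVMs, and it improves on $J(\A)$ even for projective measurements. The gain can be an arbitrarily large factor. A pure state has $y^2+\A^2=1$, so \eqref{eq:main} returns its exact discord $S(\beta)$. At small accord this is asymptotic to $\frac12\A^2\ln(1/\A)$, whereas $J(\A)\sim\frac12\A^2$. A lower bound of a different kind, based on the concurrence of a reduced state of the purification, is given in Ref.~\cite{Yu}.

In dimension $d$, let $M$ be a measurement in an orthonormal basis, with outcome entropy $H(M)$. The uncertainty relation with quantum memory \cite{Berta}, applied to this basis and its Fourier conjugate, combines with Fano's inequality to give
\begin{equation}
D_M\geq\kappa(P,1/d)-[H(M)-S(\beta)].\label{eq:berta}
\end{equation}
The bracket vanishes if $\beta$ is maximally mixed, but otherwise it can make the bound negative. For qubits $\kappa(P,1/2)=J(\A)$, so Szasz's conjecture says that the bracket can be dropped. The states \eqref{eq:family} show that this fails already for qutrits, even if $\kappa(P,1/d)$ is multiplied by an arbitrarily small positive constant. In contrast, \eqref{eq:quartic} is positive for every state with positive accord.

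\section{Discussion\label{sec:discussion}}

I have determined the least discord of two qubits with a given accord and a given reduced state, and I have shown that the accord bounds the discord in every dimension. For large $d$ and fixed accord, the least discord is $\A\ln d$ to leading order. For fixed $d$ and small accord, the optimal power is two when $d$ is a power of two and four when $d\geq3$ is not a multiple of four.

The classification is not complete. For multiples of four that are not powers of two, beginning with $d=12$, I have shown only that the optimal power lies between two and four. Section \ref{sec:notfour} suggests the relevant question: does every state on $\mathbb C^d$ give uniform outcomes in some basis unbiased to the standard one? It also remains open whether the sharp inequality $D\geq\kappa(P,1/d)$ holds for $d=4,8,16,\dots$.

\appendix

\section{From a POVM to a basis\label{app:round}}

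Here I prove \eqref{eq:round} by induction on $n$, the case $n=1$ being trivial. Discard any zero vectors, and let $V=\sum_k\|(X-C_k)m_k\|^2$. Let $Q_k$ project onto the orthogonal complement of $m_k$. The decomposition
\[
(X-C_k)m_k=Q_kXm_k+\Big(\frac{\me{m_k}{X}{m_k}}{|m_k|^2}-C_k\Big)\otimes m_k
\]
is orthogonal. Changing $C_k$ so that the last term vanishes can only decrease $V$. We may therefore assume that $F_k\equiv(X-C_k)m_k=Q_kXm_k$.

Choose an index $l$ with probability $|m_l|^2/n$, and set $z=m_l/|m_l|$ and $Q=Q_l$. Then $QXz=F_l/|m_l|$, so
\begin{equation}
\mathbb E\|QXz\|^2=V/n,\qquad\mathbb E\,Q=1-1/n.
\end{equation}
The vectors $Qm_k$ form a POVM on the complement of $z$, and $(QXQ-C_k)Qm_k=QF_k-\langle z|m_k\rangle\,QXz$. With $W=\sum_kF_km_k^\dg$, the sum of the squared norms of these operators is
\begin{equation}
V'=\sum_k\|QF_k\|^2+\|QXz\|^2-2\operatorname{Re}\Tr\big[(QXz)^\dg Wz\big].
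\end{equation}
The first two terms have means $(1-1/n)V$ and $V/n$. The trace has mean $\frac1n\sum_l\Tr(F_l^\dg Wm_l)=\|W\|^2/n\geq0$. Hence $\mathbb EV'\leq V$.

Complete $z$ to a basis by applying the induction hypothesis to $QXQ$. The left side of \eqref{eq:round} is then at most $2\|QXz\|^2+2(H_{n-1}-1)V'$. This has mean at most $2(H_n-1)V$, so some choice of $l$ achieves the bound. \done

\section{Approximate form of a state with small discord\label{app:normal}}

Here I prove \eqref{eq:normal}. Order the eigenvalues of $\beta$ decreasingly, and begin a new group whenever $b_{i+1}<(1-1/d)b_i$. Within a group, the eigenvalues differ by a factor of at most $(1-1/d)^{-(d-1)}<e$. Between different groups, $\theta_{ij}\geq1/d$.

Let $\Lambda_c$ be the spectral projector of group $c$, and write $X^\circ=\sum_c\Lambda_cX\Lambda_c$. The maps $X\mapsto X^\circ$ and $X\mapsto X-X^\circ$ are contractions that commute with multiplication by $\beta$. Equations \eqref{eq:sa} and \eqref{eq:sc} therefore give
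\begin{equation}
\|\rho-\rho^\circ\|\leq12d\epsilon,\qquad\|\rho^\circ-\beta N_0^\circ\|\leq8\epsilon,\qquad\|\beta(N_0-N_0^\circ)\|\leq(12d+8)\epsilon.\label{eq:pinch}
\end{equation}
Let $\mu_c$ be the least eigenvalue in group $c$, and put $V_c=\sum_k\|(\Lambda_cN_0\Lambda_c-\tau_k)\Lambda_cm_k\|^2$. By \eqref{eq:sd} and \eqref{eq:pinch},
\begin{equation}
\sum_c\mu_c^2V_c\leq\sum_k\|\beta(N_0^\circ-\tau_k)m_k\|^2\leq(12d+10)^2\epsilon^2\leq(17d\epsilon)^2.
\end{equation}

In each group, apply \eqref{eq:round} to $\Lambda_cN_0\Lambda_c$ and the POVM $\{\Lambda_cm_k\}$. Collect the resulting bases into one basis $\{z_j\}$. Define $\nu_j=\me{z_j}{N_0}{z_j}$, which is a convex combination of the $\tau_k$ and hence a state. The corresponding $N$ satisfies
\begin{equation}
\|\beta(N_0^\circ-N)\|^2\leq\sum_c(e\mu_c)^2\,2V_c\ln d\leq(66d\epsilon)^2\ln d.
\end{equation}
Together with \eqref{eq:pinch}, this gives $\|\rho-\beta N\|\leq(12d+8+66d\sqrt{\ln d})\epsilon\leq90d\sqrt{\ln d}\,\epsilon$ for all $d\geq2$. \done

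\end{document}
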